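\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Positive-dimensional fibers of the Gauss map]{Positive-dimensional fibers of the Gauss map of a theta divisor: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Auffarth and Codogni on theta divisors that contain an abelian subvariety. The singular points of the theta divisor and the positive-dimensional fibers of its Gauss map arise as the base points and the fibers of a single linear system. A comparison of two intersection numbers replaces the theorem of Ein and Lazarsfeld and its analogues in positive characteristic. The proof works over any algebraically closed field.
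\end{abstract}

\maketitle

\section{Introduction}

In this note we give an elementary proof of the main theorem of R.~Auffarth and G.~Codogni \cite[Theorem 1.1]{AC}. Their result produces principally polarized abelian varieties (ppavs) whose Gauss map is not finite, starting from an abelian subvariety of small degree. The construction has its origin in an example of G.~Kempf \cite{K}. Over the complex numbers, the singularities of these theta divisors had been studied by O.~Debarre \cite{Deb}.

We work over an algebraically closed field of arbitrary characteristic. Fix a ppav $(A,\Theta)$ of dimension $g$, put $\cL=\mathcal{O}_A(\Theta)$, and let $\theta$ be a non-zero section of $\cL$. If $\partial$ is an invariant vector field, $f$ a local equation of $\Theta$ and $u$ a unit, then $\partial(uf)\equiv u\,\partial f$ modulo $f$. Hence $\partial\theta$ is a well-defined section of $\cL|_\Theta$. For a basis $\partial_1,\dots,\partial_g$ of the invariant vector fields, the common zero locus of the $\partial_i\theta$ is $\Sing(\Theta)$, and the Gauss map is the morphism
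$$\G=[\partial_1\theta:\dots:\partial_g\theta]\colon\ \Theta\smallsetminus\Sing(\Theta)\longrightarrow\mathbb{P}^{g-1}.$$
This description is classical, see \cite[Section 4.4]{BL}.

As in \cite{AC}, the \emph{degree} of an abelian subvariety $X\subseteq A$ is the number $h^0(X,\cL|_X)$. We prove the following.

\begin{theorem}\label{main}
Let $X\subseteq A$ be an abelian subvariety of dimension $n$ and degree $\delta$, where $2\leq\delta\leq n\leq g/2$, and let $Y$ be its complement with respect to $\Theta$.
\begin{enumerate}
\item\label{irr} The divisor $\Theta$ is irreducible whenever $X$ and $Y$ are simple.
\item\label{tra} Both $X$ and $Y$ have translates lying in $\Theta$.
\item\label{sin} The locus $\Sing(\Theta)$ is non-empty, of dimension at least $g-2\delta\geq g-2n$.
\item\label{gau} Suppose that $n=2$, or that some translate of $Y$ lies in $\Theta$ but not in $\Sing(\Theta)$. Then $\G$ has a fiber of dimension at least
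$$g-n-\delta+1\geq g-2n+1.$$
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{AC}. There, the characteristic is different from $2$, and $X$ and $Y$ are also required to be non-isogenous in item (\ref{irr}). The second alternative in item (\ref{gau}) is there that no translate of $Y$ lies in $\Sing(\Theta)$, which implies ours by item (\ref{tra}). The bound stated in \cite{AC} is $g-2n+1$; the sharper bound $g-n-\delta+1$ is due, over the complex numbers, to C.~Podelski \cite[Section 4]{P}.

\subsection*{Relation with the earlier proofs}
Both \cite{AC} and \cite{P} pull $\theta$ back to $X\times Y$. We stay on $A$, and restrict the sections $\partial_i\theta$ to a translate of $Y$ contained in $\Theta$, where they span a space of dimension at most $\delta$. The base locus of this linear system gives item (\ref{sin}), and its fibers give item (\ref{gau}). In particular, it does not matter whether the isogeny $X\times Y\to A$ is separable. The translates themselves come from Lemma \ref{translates}, which rephrases the base locus argument of \cite{AC}. Item (\ref{irr}) follows from their existence, with no analysis of endomorphisms.

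The main saving is in the case $n=2$, where item (\ref{gau}) is unconditional. One has to know that no translate of $Y$ lies in $\Sing(\Theta)$. In \cite{AC} this is deduced from the normality of irreducible theta divisors, a deep result that rests on generic vanishing. It is due to L.~Ein and R.~Lazarsfeld \cite{EL} in characteristic zero. In positive characteristic it is quoted in \cite{AC} for ordinary abelian varieties, and proved in \cite[Theorem 1.7]{HP}, following A.~Watson, for those without supersingular factors. We use none of these results: Lemma \ref{surface} shows that such a translate would force the inequality $4\geq 8$. Cutting $\Theta$ with its derivatives in order to bound its singularities is a familiar technique, used for instance in \cite{CGS}. Our observation is that one derivative is enough here, provided that the resulting cycle is intersected with $X$.

\section{Proof of the main theorem}

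We begin by recalling the standard properties of the complement, see \cite[Section 12.1]{BL} and, in arbitrary characteristic, \cite[Section 2]{ACM}. The polarization is a symmetric isomorphism $A\to\widehat{A}$, and $Y$ is the preimage of the abelian subvariety $\widehat{A/X}=\ker(\widehat{A}\to\widehat{X})$. Thus $\dim Y=g-n$, and by symmetry $X$ is the complement of $Y$. Writing $t_x$ for the translation by $x$, we therefore have
\begin{equation}\label{inv}
(t_x^*\cL)|_Y\cong\cL|_Y\qquad\text{for all }x\in X,
\end{equation}
and likewise with $X$ and $Y$ exchanged. The group scheme $X\cap Y$ is the kernel of the polarization induced on $X$, and also of the one induced on $Y$. By Riemann--Roch \cite[Section 16]{M}, it has order $\delta^2$, and $Y$ has degree $\delta$. So the addition map $X\times Y\to A$ is an isogeny, and
\begin{equation}\label{num}
Y\cdot X=\delta^2,\qquad \Theta^n\cdot X=n!\,\delta.
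\end{equation}

We will also use that an ample divisor meets every complete subvariety of positive dimension. By induction, this gives:
\begin{itemize}
\item[$(*)$] On a projective variety of dimension $d$, any $r\leq d$ sections of ample line bundles have a non-empty common zero locus, of dimension at least $d-r$.
\end{itemize}

\begin{lemma}\label{translates}
The set $B=\{x\in X: x+Y\subseteq\Theta\}$ is closed and non-empty, and $\dim B\geq n-\delta$.
\end{lemma}

\begin{proof}
Since $h^0(Y,\cL|_Y)=\delta$, we can choose points $y_1,\dots,y_\delta\in Y$ such that no non-zero section of $\cL|_Y$ vanishes at all of them. By \eqref{inv}, for $x\in X$ we may view $(t_x^*\theta)|_Y$ as a section of $\cL|_Y$, so it is zero if and only if it vanishes at every $y_i$. This means that
$$B=X\cap(\Theta-y_1)\cap\dots\cap(\Theta-y_\delta),$$
and $(*)$ applies because $\delta\leq n$.
\end{proof}

As $\delta\leq g-n$, the same argument works with $X$ and $Y$ exchanged. This proves item (\ref{tra}).

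\medskip

For item (\ref{irr}), suppose that $X$ and $Y$ are simple and $\Theta$ is reducible. The classical decomposition theorem (\cite[Theorem 4.3.1]{BL}; see \cite{JKP} for arbitrary characteristic) says that a ppav with reducible theta divisor is a product of two non-zero ppavs:
$$A=A_1\times A_2,\qquad \Theta=(\Theta_1\times A_2)+(A_1\times\Theta_2).$$
Up to isogeny $A$ has only two simple factors, so $A_1$ and $A_2$ are simple. By item (\ref{tra}), a translate of $Y$ lies in one of the two summands, say in $\Theta_1\times A_2$. The projection $Y\to A_1$ is then not surjective, so it is zero. Hence $Y=A_2$ has degree $1$, contrary to $\delta\geq2$.

\medskip

We now treat items (\ref{sin}) and (\ref{gau}) together. For $x\in B$, let
$$V_x\subseteq H^0(x+Y,\cL|_{x+Y})$$
be the span of the restrictions of $\partial_1\theta,\dots,\partial_g\theta$. By \eqref{inv}, we have $\dim V_x\leq\delta$.

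The common zero locus of $V_x$ is $\Sing(\Theta)\cap(x+Y)$. By $(*)$, it is non-empty and of dimension at least $g-n-\delta$, for every $x\in B$. It follows that the closed set $\{(x,y)\in B\times Y: x+y\in\Sing(\Theta)\}$ is non-empty and has dimension at least
$$(n-\delta)+(g-n-\delta)=g-2\delta.$$
Since the addition map is finite, item (\ref{sin}) follows.

As $A=X+Y$, every translate of $Y$ in $\Theta$ has the form $x+Y$ with $x\in B$. If it does not lie in $\Sing(\Theta)$, then $\G$ is defined on a dense open subset of it, and maps this subset into a linear subspace of dimension $\dim V_x-1\leq\delta-1$. The non-empty fibers of this restriction have dimension at least $(g-n)-(\delta-1)$. This proves item (\ref{gau}) under the second hypothesis. Since $B$ is non-empty, the next lemma shows that the first hypothesis implies the second, and so completes the proof of Theorem \ref{main}.

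\begin{lemma}\label{surface}
If $n=2$, then $\Sing(\Theta)$ contains no translate of $Y$.
\end{lemma}

\begin{proof}
Recall first that $\Theta$ is reduced. Indeed, if $\Theta=2D+R$ with $D$ prime and $R$ effective, then $\Theta\sim t_a^*D+t_{-a}^*D+R$ for all $a\in A$, by the theorem of the square. As $h^0(A,\cL)=1$, every translate of $D$ would lie in $\Theta$, which is absurd.

Each component of $\Theta$ therefore contains a smooth point of $\Theta$, so for a general invariant vector field $\partial$ the section $\partial\theta$ vanishes identically on no component. Its zero scheme defines an effective cycle $Z$ of codimension two in $A$, of class $\Theta^2$.

Suppose that a translate $Y'$ of $Y$ lies in $\Sing(\Theta)$. It has codimension two in $A$, so it is a component of $Z$. Its multiplicity in $Z$ is the length of $\mathcal{O}_{\Theta,Y'}/(\partial\theta)$. If this length were $1$, the one-dimensional local ring $\mathcal{O}_{\Theta,Y'}$ would have a principal maximal ideal, and $\Theta$ would be smooth at a general point of $Y'$. So $Z-2Y'$ is effective.

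On an abelian variety, effective cycles of complementary dimensions have non-negative intersection number, because general translates of them meet properly (see \cite[Section 12.2]{F}). Since $\delta=n=2$, we get from \eqref{num} that
$$4=\Theta^2\cdot X=Z\cdot X\geq 2\,(Y'\cdot X)=8,$$
a contradiction.
\end{proof}

\begin{example}
The same computation counts the translates of $Y$ in $\Theta$. Take $n=\delta=2$ over the complex numbers, with $\Theta$ irreducible, and let $\partial\neq0$ be an invariant vector field tangent to $Y$. The section $\partial\theta$ is not zero, since an ample divisor is not preserved by a non-trivial one-parameter group of translations. On the other hand, it vanishes on every translate of $Y$ contained in $\Theta$. Each such translate contributes at least $Y\cdot X=4$ to $\Theta^2\cdot X=4$, so there is exactly one. By the proof above, it meets $\Sing(\Theta)$ in dimension at least $g-4$, and the Gauss map restricted to it has fibers of dimension at least $g-3$.
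\end{example}

\end{document}
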